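\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Homomorphisms of Beurling Algebras with Small Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distortion of a bounded homomorphism $\vp:L^1(\om_F)\to M(\om_G)$ is $D(\vp)=\sup_{x\in F}\|\vp(\delta_x)\|\,\|\vp(\delta_{x^{-1}})\|$. The norm-multiplicative homomorphisms of Kroeker, Stephens, Stokke and Yee are those of distortion one. We describe all of them, and all positive homomorphisms, for arbitrary weights. We then show that $\vp$ is similar to a norm-multiplicative homomorphism when $\|\vp(\delta_e)\|=1$ and $D(\vp)<1+\sqrt3/2$, and we find the form, up to similarity, of every unital homomorphism with $D(\vp)<2$. Both constants are optimal. It follows that locally compact groups $F$ and $G$ are isomorphic whenever there is an algebra isomorphism $L^1(F)\to L^1(G)$ of norm less than $\sqrt2$. This settles the problem left open by Kalton and Wood in 1976.

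\smallskip
\noindent{\em Primary MSC codes:} 43A20, 43A10, 43A22, 47H10
\end{abstract}

\section{Introduction}

Let $F$ and $G$ be locally compact groups with continuous weights $\om_F$ and $\om_G$. We write $L^1(\om_F)$ and $M(\om_F)$ for the Beurling group and measure algebras, and $L^1(F)$ and $M(F)$ when the weight is trivial. For a measure, $\|\cdot\|$ without a subscript always means total variation.

Cohen \cite{Coh} found all homomorphisms $L^1(F)\to M(G)$ for abelian groups. For general groups, the known descriptions need a metric or order hypothesis. Contractive isomorphisms were treated by Wendel \cite{Wen}, and contractive homomorphisms by Greenleaf \cite{Gre} and Stokke \cite{Sto1}. Kroeker, Stephens, Stokke and Yee \cite{KSSY} put these results in a common framework. They call a bounded homomorphism $\vp:L^1(\om_F)\to M(\om_G)$ {\em norm-multiplicative} (NM) if $\|\cdot\|$ is finite and multiplicative on the group $\Gamma_\vp=\{\vp(\delta_x):x\in F\}$. Their main theorem \cite[Theorem 4.11]{KSSY} describes the NM-homomorphisms with $\|\vp(\delta_e)\|_{\om_G}=1$, and yields the positive homomorphisms under the same normalization.

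A second line of work asks how far contractivity can be relaxed. Kalton and Wood \cite{KW} proved that an algebra isomorphism $L^1(F)\to L^1(G)$ of norm less than $\sqrt2$ forces $F\cong G$ if the groups are abelian or connected, and that $\sqrt2$ cannot be increased. For arbitrary groups they obtained the constant $1.246$. Wood raised this to $(1+\sqrt3)/2$ in \cite{Wood1}. In \cite{Wood2} he stated the conjecture that $\sqrt2$ is correct in general, and confirmed it for $*$-isomorphisms over a large class of groups. To our knowledge it has remained open. Analogues for Fourier algebras are found in \cite{KR}.

We connect these two lines through the {\em distortion}
\[
D(\vp)=\sup_{x\in F}\|\vp(\delta_x)\|\,\|\vp(\delta_{x^{-1}})\|\in[1,\infty]
\]
of a nonzero homomorphism. It equals $1$ exactly when $\vp$ is NM, and for trivial weights $D(\vp)\le\|\vp\|^2$.

In Section 2 we show that every nonzero positive idempotent in a Beurling measure algebra is the Haar measure of a compact subgroup, which answers a question in \cite[Remark 3.4]{KSSY}. Section 3 describes the groups of measures of small distortion. We start, as Kalton and Wood did, from the largest atom of each measure. The map that selects this atom need not be multiplicative, but we show that it can fail to be so only by a single involution. An averaging argument and a variant of the fixed point theorem of Bader, Gelander and Monod \cite{BGM} then conjugate the group into a normal form.

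The main result is Theorem \ref{main} in Section 4. It removes the normalization from the theorem of \cite{KSSY}. It then shows that the same description persists, up to similarity, when $\|\vp(\delta_e)\|=1$ and $D(\vp)<1+\sqrt3/2$. Finally, it gives the form of every unital homomorphism with $D(\vp)<2$. Both constants are sharp. We deduce a description of all positive homomorphisms $L^1(\om_F)\to M(\om_G)$ (Corollary \ref{positive}) and the $\sqrt2$ conjecture (Corollary \ref{KWconj}). Section 5 records the consequences for the group rings $\C F$ and $\C G$. We do not treat the case $\|\vp(\delta_e)\|>1$, and in the range $1+\sqrt3/2\le D(\vp)<2$ we treat only unital homomorphisms.

\subsection*{Preliminary results and notation}

A weight is a continuous function $\om:G\to(0,\infty)$ with $\om(st)\le\om(s)\om(t)$ and $\om(e)=1$. The algebra $M(\om)$ consists of the complex Radon measures $\nu$, possibly unbounded, with $\|\nu\|_\om=\int\om\,d|\nu|<\infty$. It is the dual of $C_0(\om^{-1})$, and convolution is separately weak$^*$-continuous \cite{Sto2}. The compactly supported continuous functions are denoted by $C_{00}(G)$, and $m_K$ is the normalized Haar measure of a compact subgroup $K$.

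A bounded homomorphism $\vp:L^1(\om_F)\to M(\om_G)$ extends uniquely, with the same norm, to a strict-to-weak$^*$ continuous homomorphism on $M(\om_F)$, and the extension is positive if $\vp$ is \cite[Remark 4.1]{KSSY}. The map $\pi(x)=\vp(\delta_x)$ is multiplicative and weak$^*$-continuous, and
\begin{equation}\label{int}
\vp(\mu)=\int_F\pi(x)\,d\mu(x)\quad(\text{weak}^*\text{ integral}),\qquad
\|\vp\|=\sup_{x\in F}\frac{\|\pi(x)\|_{\om_G}}{\om_F(x)}.
\end{equation}
To see this, apply $\vp$ to the Bochner integral $f*\mu=\int f*\delta_x\,d\mu(x)$ and let $f$ run through a bounded approximate identity. Conversely, suppose that $\pi:F\to M(\om_G)$ is multiplicative, is continuous when paired with $C_{00}(G)$, and makes the supremum finite. Then \eqref{int} defines a bounded homomorphism with $\vp(\delta_x)=\pi(x)$.

We use the following results.
\begin{itemize}
\item[(A)] Every norm-one idempotent in $M(G)$ has the form $\iota=\rho m_K$, where $K$ is a compact subgroup and $\rho:K\to\T$ is a continuous homomorphism \cite[Theorem 2.1.4]{Gre}. For such $\iota$ put
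\[
N=\{g\in G:\delta_g*\iota=\iota*\delta_g\},\qquad\Omega_\rho=\{(\rho(k),k):k\in K\}.
\]
Then $N$ is a closed subgroup in which $K$ is normal. The map $(\alpha,s)\Omega_\rho\mapsto\alpha\delta_s*\iota$ is a topological isomorphism of $(\C^\times\times N)/\Omega_\rho$ onto a group $\Gamma_N\subseteq M(G)$, taken with the weak$^*$-topology \cite[Proposition 3.8]{KSSY}.

\item[(B)] A Banach space $V$ is {\em L-embedded} if $V^{**}=V\oplus_1V_s$ for some subspace $V_s$. This subspace is unique, so it is preserved by the second adjoint of every surjective isometry of $V$. The space $M(G)$ is L-embedded, and so is the range of any contractive projection on it \cite[I.1.2, IV.1.1, IV.1.5]{HWW}.

\item[(C)] A uniformly bounded group of linear operators that preserves a nonempty weakly compact convex set has a fixed point in that set (Ryll-Nardzewski \cite{RN}).

\item[(D)] A bounded function $f$ on a discrete group is weakly almost periodic if and only if the two iterated limits of $f(y_iz_j)$ agree whenever both exist. The weakly almost periodic functions carry a translation-invariant mean; see \cite{Bur}.
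\end{itemize}

\section{Positive idempotents in $M(\om)$}

The next theorem is due to Pym \cite{Pym} for the trivial weight, and is \cite[Theorem 2.2]{KSSY} when $\|\nu\|_\om=1$. The proof is a convexity argument of a kind familiar from idempotent Markov chains \cite{Bla}.

\begin{thm}\label{idem}
Let $\nu\in M(\om)$ be a nonzero positive idempotent. Then $\nu=m_K$ for a compact subgroup $K$ of $G$.
\end{thm}

\begin{proof}
Let $K$ be the support of $\nu$, and let $\mathcal C$ be the space of continuous functions $f$ with $f/\om$ bounded. Put $Pf(s)=\int f(st)\,d\nu(t)$. Since $\om(st)\le\om(s)\om(t)$ and $\om\nu$ is a finite regular measure, $P$ maps $\mathcal C$ into itself. Since $\nu*\nu=\nu$, we have $P^2=P$.

Take $\phi_1,\phi_2\in C_{00}(G)^+$ with $\int\phi_1\,d\nu=1$, and put $h_i=P\phi_i$ and $g=\sqrt{h_1h_2}\in\mathcal C$. By the Cauchy--Schwarz inequality, $Pg\le\sqrt{Ph_1\,Ph_2}=g$. The continuous function $g-Pg\ge0$ is annihilated by $P$. It therefore vanishes on every translate $sK$, and hence everywhere. Equality in the Cauchy--Schwarz inequality at $e$ now gives $h_2=h_2(e)h_1$ on $K$. As $\phi_2$ is arbitrary,
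\[
\delta_t*\nu=h_1(t)\,\nu\qquad(t\in K).
\]
Thus $h_1(t)>0$ and $tK=K$ for $t\in K$. So $K$ is a closed subgroup and $h_1$ is multiplicative on $K$. It follows that $h_1\nu$ is a left invariant measure on $K$, of total mass $Ph_1(e)=1$. Hence $K$ is compact, $h_1\equiv1$ on $K$, and $\nu=m_K$.
\end{proof}

\section{Subgroups of small distortion}

In this section $\iota=\rho m_K$ and $N$ are as in (A), and $\Gamma$ is a subgroup of $M(G)$ with identity $\iota$ such that
\[
D:=\sup_{\mu\in\Gamma}\|\mu\|\,\|\mu^{-1}\|<2 .
\]
We write convolution as juxtaposition. The group $\Gamma$ consists of invertible elements of the unital Banach algebra $\A=\iota M(G)\iota$. For $g\in N$ put $\hat g=\delta_g\iota$. Multiplication by $\hat g$, on either side, acts on $\A$ as translation by $g$ and is a surjective isometry.

\subsection{Dominant cosets}

If $\mu\in\A$ and $k\in K$, then $\delta_k\mu=\mu\delta_k=\overline{\rho(k)}\mu$. Hence $|\mu|$ is $K$-bi-invariant, and there are scalars $\mu_g$ and $\mu^g$ with $\mu|_{gK}=\mu_g\,\delta_g\iota$ and $\mu|_{Kg^{-1}}=\mu^g\,\iota\delta_{g^{-1}}$. Put $\tau(\mu)=\mu_e$ and $\A_0=\ker\tau$. By Fubini's theorem,
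\begin{equation}\label{pair}
\tau(\mu\nu)=\sum_g\mu^g\nu_g,\qquad\sum_g|\mu^g|\le\|\mu\|,\qquad\sum_g|\nu_g|\le\|\nu\|,
\end{equation}
where $g$ runs over a set of representatives for $G/K$.

Let $\xi_1,\xi_2\in\A_0$ have norms $q_1,q_2\le1$. Let $g\in N\setminus K$ and $x_i=|\xi_i|(gK)$. The part of either factor that lies on $gK$ contributes nothing to $\xi_1\xi_2$ on $gK$, because the other factor vanishes on $K$. So $Y=(\iota+\xi_1)(\iota+\xi_2)$ satisfies
\begin{equation}\label{coset}
|Y|(gK)\le x_1+x_2+(q_1-x_1)(q_2-x_2)\le\min\{x_1+q_2,\ x_2+q_1\}.
\end{equation}
The middle expression is nondecreasing in each of $x_1,x_2,q_1,q_2$.

\begin{lem}\label{dom}
For each $\mu\in\Gamma$ there are $t\in N$, $a,a'\in\C^\times$ and $\xi,\eta\in\A_0$, with $q:=\|\xi\|<1$ and $q':=\|\eta\|<1$, such that
\[
\mu=a\,\hat t\,(\iota+\xi),\qquad\mu^{-1}=a'(\iota+\eta)\,\hat t^{-1}.
\]
If $\Delta=qq'-|\tau(\eta\xi)|$, then
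\[
\|\xi+\eta\|\le\Delta<\tfrac12(1-q)(1-q'),\qquad\|(\iota+\xi)^{-1}\|<\frac2{1+q},\qquad1+\frac{2q}{1+q^2}\le D .
\]
\end{lem}

\begin{proof}
Let $\nu=\mu^{-1}$. We have $1=|\nu\mu|(K)\le\int|\mu|(g^{-1}K)\,d|\nu|(g)$ and $1/\|\nu\|>\|\mu\|/2$. So some left coset of $K$ carries more than half of $|\mu|$. Using $\mu\nu=\iota$, so does some right coset. These two cosets meet, say at $t$, and by bi-invariance of $|\mu|$ both equal $KtK$. The restriction of $\mu$ to this set is a nonzero multiple of both $\delta_t\iota$ and $\iota\delta_t$. It follows that $\delta_t\iota=\iota\delta_t\iota=\iota\delta_t$, so $t\in N$ and $\mu=a\hat t(\iota+\xi)$ with $\xi\in\A_0$ and $q<1$. In the same way $\nu=a'(\iota+\eta)\hat s$ with $s\in N$, and
\begin{equation}\label{norms}
|aa'|(1+q)(1+q')\le D<2 .
\end{equation}
Put $g=st$. Then $aa'(\iota+\hat g^{-1}\eta\hat g)(\iota+\xi)=\hat g^{-1}$. If $g\notin K$, then \eqref{coset} gives $1\le|aa'|(q+q')$, and \eqref{norms} gives $(1-q)(1-q')<0$, which is false. So we may take $s=t^{-1}$.

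Now $aa'(\iota+\eta)(\iota+\xi)=\iota$. With \eqref{norms}, this gives the bound on $(\iota+\xi)^{-1}$. It also gives $1/(aa')=1+\tau(\eta\xi)$ and $\xi+\eta=\tau(\eta\xi)\iota-\eta\xi$. The last measure has norm $\|\eta\xi\|-|\tau(\eta\xi)|\le\Delta$. By \eqref{norms},
\[
(1+q)(1+q')\le D(1+qq'-\Delta),
\]
and $D<2$ yields $2\Delta<(1-q)(1-q')$. Finally, let $Q=\max\{q,q'\}$. As $\Delta\ge|q-q'|$, we have $1+qq'-\Delta\le(1+q)(1+q')-2Q$. Hence $1/D\le1-2Q/(1+Q)^2$, that is, $D\ge1+2Q/(1+Q^2)\ge1+2q/(1+q^2)$.
\end{proof}

We write $t(\mu)=tK\in N/K$ for the {\em dominant coset} of $\mu$, and $q(\mu)=q$. By the lemma,
\[
q_0:=\sup_{\mu\in\Gamma}q(\mu)<1 .
\]
We can also write $\mu=a(\iota+\tilde\xi)\hat t$, where $\tilde\xi=\hat t\xi\hat t^{-1}$.

Given $\mu_1,\mu_2\in\Gamma$, write
\begin{equation}\label{prod}
\mu_1=a_1\hat t_1(\iota+\xi_1),\qquad\mu_2=a_2(\iota+\xi_2)\hat t_2,\qquad Y=(\iota+\xi_1)(\iota+\xi_2).
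\end{equation}
Up to a scalar, $Y$ is a two-sided translate of $\mu_1\mu_2$. If $gK$ is its dominant coset, then $t(\mu_1\mu_2)=t_1gt_2K$. Suppose that $g\notin K$, and put $q_i=\|\xi_i\|$, $x_i=|\xi_i|(gK)$ for $i=1,2$, and $x_3=|Y|(K)/|Y|(gK)$. Since $|Y|(K)=|1+\tau(\xi_1\xi_2)|$, \eqref{coset} gives
\begin{equation}\label{triple}
1\le|\tau(\xi_1\xi_2)|+x_3\big[x_1+x_2+(q_1-x_1)(q_2-x_2)\big].
\end{equation}

\begin{lem}\label{light}
If $D<1+\sqrt3/2$, then $q_0<1/\sqrt3$ and $t:\Gamma\to N/K$ is a homomorphism.
\end{lem}

\begin{proof}
The bound on $q_0$ follows from the last inequality of Lemma \ref{dom}. As $x_3\le q(\mu_1\mu_2)$, the right side of \eqref{triple} is at most $3q_0^2<1$. So $g\notin K$ is impossible.
\end{proof}

\subsection{The involution}

In this subsection $\iota=\delta_e$. We identify $g$ with $\delta_g$, write $1$ for $\delta_e$, and write $\xi(g)$ for $\xi(\{g\})$. For $\mu=at(1+\xi)\in\Gamma$ put
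\[
p=p(\mu)=\max_g|\xi(g)|,\qquad r=r(\mu)=q-p .
\]
Call $\mu$ {\em large} if $p\ge2/5$ and {\em heavy} if $p\ge5/9$.

\begin{lem}\label{num}
In the notation of Lemma \ref{dom}:
\begin{itemize}
\item[(i)] $\Delta<(1-q)^2/(1+q)$, and $r<(1-q)^2/(3q-1)$ if $q>1/3$.
\item[(ii)] Either $q<3/5$ or $r<1/5$. Either $q<2/3$ or $r<1/9$.
\item[(iii)] If $\mu$ is large then $r<(1-p)/3\le1/5$, and otherwise $q<3/5$. If $\mu$ is heavy then $r<1/9$, and otherwise $q<2/3$.
\end{itemize}
\end{lem}

\begin{proof}
From $q-q'\le\Delta<\frac12(1-q)(1-q')$ we get $1-q'<2(1-q)/(1+q)$. This gives the bound on $\Delta$, and also $q'>(3q-1)/(1+q)$. By \eqref{pair}, $|\tau(\eta\xi)|\le pq'$, so $rq'\le\Delta$. This proves (i). The bound on $r$ decreases with $q$, and equals $1/5$ at $q=3/5$ and $1/9$ at $q=2/3$. This proves (ii), and with it all of (iii) except $r<(1-p)/3$. For that, let $p\ge2/5$. If $q<3/5$, then $r<3/5-p\le(1-p)/3$. If $q\ge3/5$, then (i) gives $2r<1-q=1-p-r$.
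\end{proof}

If $\mu$ is large then $r<p$, so $\xi$ has exactly one atom of modulus $p$. Let $u_R(\mu)$ be its position, and let $u_L(\mu)=tu_R(\mu)t^{-1}$ be the position of the corresponding atom of $\tilde\xi$.

\begin{lem}\label{heavy}
Let $\mu$ be heavy, $u=u_R(\mu)$ and $\alpha=\xi(u)$. Then $u^2=e$ and
\[
\|\xi-\alpha u\|+\|\eta+\alpha u\|<7/40 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{num}(i), $\Delta<8/63$. By \eqref{pair}, $|\tau(\eta\xi)|\le p|\eta(u^{-1})|+rq'$, so $\Delta\ge p(q'-|\eta(u^{-1})|)$. If $u^{-1}\ne u$, this gives $\Delta\ge p|\eta(u)|\ge p(p-\Delta)$. Then $\Delta\ge p^2/(1+p)\ge25/126$, a contradiction. So $u^2=e$.

Put $p'=|\eta(u)|$ and $r'=q'-p'$. Then $|\tau(\eta\xi)|\le pp'+rr'$, so $\Delta\ge pr'+p'r$. Evaluating $\xi+\eta=\tau(\eta\xi)-\eta\xi$ at $u$ gives $|\alpha+\eta(u)|\le rr'$. As $r<1/9$ and $r'\le\Delta/p<8/35$, we obtain $p'\ge p-rr'>1/2$. Expanding $2(pr'+p'r)<(1-p-r)(1-p'-r')$ gives
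\[
\tfrac{13}9r'+\tfrac32r\le(1+p)r'+(1+p')r-rr'<(1-p)(1-p')<\tfrac29 .
\]
The sum to be estimated is at most $r+r'+rr'\le r+\frac{10}9r'<\frac{10}{13}\cdot\frac29<\frac7{40}$.
\end{proof}

\begin{lem}\label{common}
Suppose that $\Gamma$ contains a heavy element. Then there is an involution $u\in G$ such that $u_L(\mu)=u_R(\mu)=u$ for every large $\mu\in\Gamma$. In particular, $t(\mu)$ commutes with $u$ when $\mu$ is large.
\end{lem}

\begin{proof}
Let $h$ be heavy and $\mu$ large. Suppose that $u=u_R(h)$ differs from $v=u_L(\mu)$. Form $Y$ as in \eqref{prod} for the product $h\mu$. Put $\alpha=\xi_1(u)$, $\beta=\xi_2(v)$, $p_1=|\alpha|\ge5/9$, $p_2=|\beta|\ge2/5$, and
\[
X=1+\alpha u+\beta v+\alpha\beta\,uv .
\]
The points $e,u,v,uv$ are distinct because $u$ is an involution. By Lemma \ref{num}(iii),
\[
\|Y-X\|<E:=\tfrac15(1+p_1)+\tfrac19(1+p_2)+\tfrac1{45}.
\]
Apply Lemma \ref{num}(ii) to $h\mu$. Either the mass of $Y$ off some point $g_1$ is less than $\frac23|Y(g_1)|$, or its mass off some pair $\{g_1,g_2\}$ is less than $\frac19|Y(g_1)|$. Replacing $Y$ by $X$ changes these inequalities by at most $\|Y-X\|$. The two largest atoms of $X$ have moduli $1$ and $\max\{p_1,p_2\}$, so
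\[
p_1+p_2+p_1p_2-\tfrac23<E\qquad\text{or}\qquad\min\{p_1,p_2\}+p_1p_2-\tfrac19<E .
\]
At $(p_1,p_2)=(5/9,2/5)$, both left sides equal $23/45$ and $E=22/45$. In each inequality, the left side minus $E$ increases with $p_1$ and with $p_2$. This is a contradiction, so $u_R(h)=u_L(\mu)$. The same argument for $\mu h$ gives $u_R(\mu)=u_L(h)$. Taking $\mu=h$ shows that $u_L(h)=u_R(h)$, and the lemma follows.
\end{proof}

\begin{prop}\label{dich}
One of the following statements holds.
\begin{itemize}
\item[(I)] The map $t$ is a homomorphism and $q_0\le2/3$.
\item[(II)] There is an involution $u\in G$, commuting with $t(\Gamma)$, such that $t(\mu)t(\nu)\in\{e,u\}\,t(\mu\nu)$ for $\mu,\nu\in\Gamma$. Moreover, if $\mu=at(1+\beta u+\zeta)\in\Gamma$, where $\zeta$ vanishes on $\{e,u\}$, then
\begin{equation}\label{epsb}
\eps(\mu):=\frac{\|\zeta\|}{1-|\beta|}\le\min\{0.49,\ 1-|\beta|\}.
\end{equation}
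\end{itemize}
\end{prop}

\begin{proof}
Suppose first that no element is heavy. Then $q(\mu)<2/3$ for all $\mu$. In \eqref{triple} we have $x_1,x_2,x_3<5/9$ and $|\tau(\xi_1\xi_2)|\le p(\mu_1)q_2$, so its right side is at most
\[
\frac59\cdot\frac23+\frac59\Big(\frac{10}9+\frac1{81}\Big)=\frac{725}{729}<1 .
\]
Hence (I) holds. From now on let $h\in\Gamma$ be heavy, let $u$ be as in Lemma \ref{common}, and put $d(\mu,\nu)=t(\mu)t(\nu)t(\mu\nu)^{-1}$.

\smallskip
\noindent{\em Step 1: $d$ takes its values in $\{e,u\}$.}
Use the notation of \eqref{prod} and \eqref{triple}, with $g\ne e$. Then $d(\mu_1,\mu_2)=t_1g^{-1}t_1^{-1}$. If $x_3\ge2/5$, then $\mu_1\mu_2$ is large and its second largest atom is at $t_1t_2$. So $t_1t_2=u\,t(\mu_1\mu_2)$, as required.

Let $x_3<2/5$. If $\mu_1$ is not large, then \eqref{triple} and \eqref{coset} give
\[
1\le p(\mu_1)q_2+x_3(x_1+q_2)<\tfrac25+\tfrac25\cdot\tfrac75<1,
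\]
which is absurd. So $\mu_1$ is large, and by symmetry so is $\mu_2$. Thus $\xi_i=\alpha_iu+\zeta_i$ with $\|\zeta_i\|<1/5$, and
\[
Y=(1+\alpha_1u)(1+\alpha_2u)+(1+\alpha_1u)\zeta_2+\zeta_1(1+\xi_2).
\]
If $g\ne u$, then $|Y(g)|\le\|\zeta_2\|+\|\zeta_1\|<2/5$, and hence $\|Y\|<2|Y(g)|<4/5$. But by Lemma \ref{dom},
\[
\|Y\|\ge\frac{\|1+\xi_2\|}{\|(1+\xi_1)^{-1}\|}>\frac{(1+q_1)(1+q_2)}2\ge\frac{49}{50}.
\]
So $g=u$. Since $t_1$ commutes with $u$, we get $d(\mu_1,\mu_2)=u$.

\smallskip
\noindent{\em Step 2: $u$ commutes with $t(\Gamma)$.}
Suppose that $d\equiv e$. Put $p=p(h)$ and $r=r(h)$, and form $Y$ for the product $h^2$. Then $|Y(e)|\le1+p^2+r^2$ and $|Y(u)|\ge2p-r^2$, and the dominant atom of $Y$ is at $e$. Using $r<(1-p)/3$, we obtain
\[
1-p(h^2)\le\frac{(1-p)^2+2r^2}{1+p^2+r^2}\le\frac{11}9(1-p)^2\le\frac{44}{81}(1-p).
\]
By iteration $p(h^{2^j})\to1$, contrary to $q_0<1$. So $d(\mu,\nu)=u$ for some $\mu,\nu$. For every $\lambda\in\Gamma$,
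\[
t(\lambda)\,d(\mu,\nu)\,t(\lambda)^{-1}=d(\lambda,\mu)\,d(\lambda\mu,\nu)\,d(\lambda,\mu\nu)^{-1}\in\{e,u\}.
\]
Hence $t(\lambda)ut(\lambda)^{-1}=u$.

\smallskip
\noindent{\em Step 3: proof of \eqref{epsb}.}
If $\mu$ is large, then $|\beta|=p(\mu)$ and $\|\zeta\|=r(\mu)$, so $\eps(\mu)<1/3$. This suffices when $|\beta|\le2/3$. When $|\beta|>2/3$, Lemma \ref{num}(i) also gives $\|\zeta\|<(1-|\beta|)^2$.

Now suppose that $\mu$ is not large, and put $b=|\beta|$. Then $b<2/5$ and $b+\|\zeta\|<3/5$. It is enough to prove that
\begin{equation}\label{goal}
2\|\zeta\|+b\le0.98 .
\end{equation}
If $b\ge2/9$, the left side is less than $6/5-b\le44/45<0.98$. So let $b<2/9$.

For a measure $Z$, let $A\ge A'$ be the numbers $|Z(e)|$ and $|Z(u)|$ in decreasing order, and let $R$ be the mass of $|Z|$ off $\{e,u\}$. Put
\[
\Psi_1(Z)=R-\max\{\tfrac35A-A',\tfrac15A\},\qquad\Psi_2(Z)=R-\max\{\tfrac23A-A',\tfrac19A\}.
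\]
Both functions are $1$-Lipschitz for the total variation norm. Form $Y_\pm$ as in \eqref{prod} for the products $\mu h^{\pm1}$. By Step 1, the dominant atom of $Y_\pm$ lies in $\{e,u\}$. If $\mu h^{\pm1}$ is large, then its second largest atom corresponds to the other point of $\{e,u\}$. Lemma \ref{num}(iii) therefore gives $\Psi_1(Y_\pm)\le0$ and $\Psi_2(Y_\pm)\le0$.

Let $\alpha$ be the coefficient attached to $h$ in Lemma \ref{heavy}, let $p=|\alpha|\in[5/9,1)$, and put
\[
X_\pm=(1+\beta u+\zeta)(1\pm\alpha u)=(1\pm\alpha\beta)+(\beta\pm\alpha)u+\zeta(1\pm\alpha u).
\]
Since $t(h)$ commutes with $u$, Lemma \ref{heavy} gives
\[
\|Y_+-X_+\|+\|Y_--X_-\|<\tfrac85\cdot\tfrac7{40}=\tfrac7{25}.
\]
The triangle inequality gives $R(X_+)+R(X_-)\ge2\|\zeta\|$.

For each of $X_\pm$ we have $A\le1+b<11/9$. If the larger of its atoms at $e$ and $u$ is the one at $u$, then $A'/A\ge(1-b)/(1+b)>7/11$. Also,
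\[
\sum_\pm|\beta\pm\alpha|^2=2(p^2+b^2)\ge2p^2(1+p^2b^2)=p^2\sum_\pm|1\pm\alpha\beta|^2 .
\]
So for one choice of sign $A'/A\ge5/9$, and for that sign the maximum in $\Psi_2$ is $A/9<11/81$. For the other sign we use $\Psi_1$. If the larger atom is at $u$, then $\frac35A-A'<0$. Otherwise
\[
\tfrac35A-A'\le\tfrac35(1+pb)-(p-b)\le\tfrac{46}{135},
\]
the extreme case being $p=5/9$ and $b=2/9$. In both cases $A/5<46/135$. Adding the estimates for the two signs gives
\[
2\|\zeta\|+b<\frac{11}{81}+\frac{46}{135}+\frac7{25}+\frac29<0.979 .
\]
This proves \eqref{goal}.
\end{proof}

\subsection{The normal form}

We return to a general $\iota=\rho m_K$. The next lemma adapts the Chebyshev centre argument of \cite{BGM} to actions that are not isometric.

\begin{lem}\label{fix}
Let $V$ be L-embedded, and let $T$ be a uniformly bounded representation of a group $\Gamma$ on $V$. Suppose that for some $c_0>0$,
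\begin{equation}\label{sing}
\|y+T_\mu^{**}z\|\ge\|y\|+c_0\|z\|\qquad(y\in V,\ z\in V_s,\ \mu\in\Gamma).
\end{equation}
Then for any $v,v'\in V$ there is a fixed point $w\in V$ with $\|w-v\|\le\sup_\mu\|T_\mu v'-v\|$.
\end{lem}

\begin{proof}
For $y\in V^{**}$ put $f(y)=\sup_\mu\|T_\mu^{**}y-v\|$. This function is convex, invariant and weak$^*$-lower semicontinuous, and $f(y)\ge\|y-v\|$. Its set of minimizers is therefore nonempty, convex, invariant and weak$^*$-compact. By \eqref{sing}, $f(y+z)\ge f(y)+c_0\|z\|$ for $y\in V$ and $z\in V_s$. So this set lies in $V$, and is weakly compact. By (C) it contains a fixed point $w$, and $\|w-v\|=f(w)\le f(v')$.
\end{proof}

We consider two situations, which cover the conclusions of Lemma \ref{light} and Proposition \ref{dich}.
\begin{itemize}
\item[(I)] The map $t:\Gamma\to N/K$ is a homomorphism and $q_0\le2/3$. Put $L=K$, $B=\C\iota$, $\eps(\mu)=q(\mu)$ and $\eps_0=2/3$.
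\item[(II)] $\iota=\delta_e$, and statement (II) of Proposition \ref{dich} holds. Put $L=\{e,u\}$, $B=\C1+\C u$ and $\eps_0=0.49$.
\end{itemize}
In both cases, let $b(\mu)$ be the restriction of $\mu$ to $t(\mu)L$. It is invertible in $\A$ and commutes with $B$.

\begin{prop}\label{straight}
In either case there are a map $c:\Gamma\to B$ and an element $w\in\A$ with $\|w-\iota\|<1$ such that
\[
w^{-1}\mu w=b(\mu)\exp c(\mu)\qquad(\mu\in\Gamma).
\]
Moreover $\|c(\mu)\|\le-\log(1-\eps_0^2)\le\log(9/5)$, and $|\operatorname{Im}\ell(c(\mu))|\le\arcsin(\eps_0\eps(\mu))$ for each character $\ell$ of $B$.
\end{prop}

\begin{proof}
Write $\mu=b(\mu)(\iota+\xi_\mu)=(\iota+\xi'_\mu)b(\mu)$. The measures $\xi_\mu$ and $\xi'_\mu$ vanish on $L$ and have norm at most $\eps(\mu)\le\eps_0$. Restricting $\mu\nu$ to $t(\mu)Lt(\nu)=t(\mu\nu)L$ gives
\[
b(\mu\nu)=b(\mu)b(\nu)\exp\kappa(\mu,\nu),\qquad\kappa(\mu,\nu):=\log\big(\iota+(\xi_\mu\xi'_\nu)|_L\big)\in B,
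\]
where the logarithm is defined by its power series. Each $\kappa(\mu,\nu)$ satisfies the two bounds claimed for $c(\mu)$. In particular $|\operatorname{Im}\ell(\kappa(\mu,\nu))|<\pi/2$. Expanding $b(\lambda\mu\nu)$ in two ways therefore gives the exact identity
\begin{equation}\label{cocycle}
\kappa(\lambda,\mu)+\kappa(\lambda\mu,\nu)=\kappa(\mu,\nu)+\kappa(\lambda,\mu\nu).
\end{equation}

We claim that $\nu\mapsto\ell(\kappa(\lambda,\nu))$ is weakly almost periodic on the discrete group $\Gamma$. The number $\ell((\xi_\mu\xi'_\nu)|_L)$ equals $\tau(\xi_\mu\xi'_\nu)$ in case (I), and $\tau(\xi_\mu\xi'_\nu(1\pm u))$ in case (II). By \eqref{pair}, it is the inner product of two bounded vectors in $\ell^2(G/K)$, one depending only on $\mu$ and the other only on $\nu$. Bounded sets in a Hilbert space are relatively weakly compact. So for any sequences $(\mu_i)$ and $(\nu_j)$, the two iterated limits of $\ell(\kappa(\mu_i,\nu_j))$ along a free ultrafilter agree. By \eqref{cocycle}, the same is true of $\ell(\kappa(\lambda,\mu_i\nu_j))$, and the claim follows from (D).

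Let $c(\lambda)\in B$ be the invariant mean of $\nu\mapsto\kappa(\lambda,\nu)$. It satisfies the stated bounds, since these define closed convex sets. Taking the mean of \eqref{cocycle} in $\nu$ gives $\kappa(\lambda,\mu)+c(\lambda\mu)=c(\lambda)+c(\mu)$. Hence
\[
\sigma(\mu):=b(\mu)\exp c(\mu)
\]
is multiplicative.

Put $T_\mu y=\mu y\sigma(\mu)^{-1}$ for $y\in\A$. The space $\A$ is L-embedded by (B). With $a$ as in Lemma \ref{dom},
\[
\|\mu\|\le2|a|,\qquad\|\sigma(\mu)\|\le4|a|,\qquad\|\sigma(\mu)^{-1}\|\le\frac2{|a|(1-q_0)}.
\]
So $T$ is a uniformly bounded representation. To check \eqref{sing}, note that right multiplication by $\sigma(\mu)^{-1}$ is a linear combination of at most two surjective isometries. Its second adjoint thus sends $z\in\A_s$ to an element $z'\in\A_s$, and $\|z'\|\ge\|z\|/(4|a|)$. Left multiplication by $\mu$ has the form $aS+S'$, where $S$ is a surjective isometry and $\|S'\|\le|a|q_0$. Hence, for $y\in\A$,
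\[
\|y+T_\mu^{**}z\|\ge\|y\|+|a|\,\|z'\|-|a|q_0\|z'\|\ge\|y\|+\tfrac14(1-q_0)\|z\| .
\]

Next, $T_\mu\iota=(\iota+\xi'_\mu)\exp(-c(\mu))$. In case (II),
\[
\|T_\mu\iota-\iota\|\le\frac{1+\eps_0}{1-\eps_0^2}-1=\frac{49}{51},
\]
and we take $v'=\iota$. In case (I) we take $v'=\iota/9$. Here $\frac19\exp(-c(\mu))=s\iota$ for a scalar $s$ with $5/81\le|s|\le1/5$ and $|\arg s|\le\arcsin(4/9)$. Thus $\operatorname{Re}s\ge\frac89|s|$, and
\[
\|T_\mu v'-\iota\|\le|1-s|+\tfrac23|s|\le1-\operatorname{Re}s+\tfrac12|s|^2+\tfrac23|s|\le1-\tfrac5{81}\big(\tfrac29-\tfrac1{10}\big).
\]
In both cases Lemma \ref{fix}, with $v=\iota$, gives a fixed point $w$ with $\|w-\iota\|<1$. This $w$ is invertible in $\A$, and $\mu w=w\sigma(\mu)$.
\end{proof}

For $u\in G$ with $u^2=e$, put $\iota_\pm=\frac12(\delta_e\pm\delta_u)$.

\begin{thm}\label{groups}
Let $\Gamma$ be a subgroup of $M(G)$ with identity $\iota=\rho m_K$, and let $D=\sup_{\mu\in\Gamma}\|\mu\|\,\|\mu^{-1}\|$.
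\begin{itemize}
\item[(i)] If $D<1+\sqrt3/2$, then there is $w\in M(G)$ with $\|w-\delta_e\|<1$ such that $w^{-1}\Gamma w\subseteq\Gamma_N$.
\item[(ii)] If $\iota=\delta_e$ and $D<2$, then there is $w\in M(G)$ with $\|w-\delta_e\|<1$ such that
\[
w^{-1}\mu w=\gamma(\mu)\,\delta_{\theta(\mu)}\big(\iota_++\chi(\mu)\iota_-\big)\qquad(\mu\in\Gamma).
\]
Here $\gamma:\Gamma\to\C^\times$, $\theta:\Gamma\to G$ and $\chi:\Gamma\to\T$ are homomorphisms, $\chi$ has finite odd order, $u^2=e$, and $u$ commutes with $\theta(\Gamma)$.
\end{itemize}
In both cases, for each weight $\om$ on $G$ there is a constant $C$ with $\|w^{-1}\mu w\|_\om\le C\|\mu\|_\om$ for all $\mu\in\Gamma$.
\end{thm}

\begin{proof}
For (i), apply Lemma \ref{light} and case (I) of Proposition \ref{straight}, and replace $w$ by $w+\delta_e-\iota$. For (ii), apply Propositions \ref{dich} and \ref{straight}. The last assertion holds because $b(\mu)$ is a restriction of $\mu$ and $\exp c(\mu)$ stays in a bounded subset of $B$. In case (I), statement (ii) holds with $u=e$ and $\chi\equiv1$.

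In case (II), write $\mu=at(1+\beta u+\zeta)$ and $c(\mu)=c_+\iota_++c_-\iota_-$. Then
\[
w^{-1}\mu w=\gamma(\mu)\,t\,\big(\iota_++\chi_0(\mu)\iota_-\big),\qquad\gamma(\mu)=a(1+\beta)e^{c_+},\quad\chi_0(\mu)=\frac{1-\beta}{1+\beta}\,e^{c_--c_+}.
\]
Since $t$ is multiplicative modulo $u$ and $u\iota_\pm=\pm\iota_\pm$, we have $\chi_0(\mu\nu)=\pm\chi_0(\mu)\chi_0(\nu)$. So $\chi_0^2$ is a homomorphism. It is bounded because $|\beta|\le q_0<1$, and therefore it maps into $\T$.

The identity $(1-\beta)/(1+\beta)=(1-|\beta|^2-2i\operatorname{Im}\beta)/|1+\beta|^2$, together with \eqref{epsb} and Proposition \ref{straight}, gives
\[
\tfrac12|\arg\chi_0(\mu)|\le\arctan|\beta|+\arcsin\big(0.49(1-|\beta|)\big).
\]
For $0\le s<1$ we have
\[
\sin\Big(\frac\pi4-\arctan s\Big)=\frac{1-s}{\sqrt{2(1+s^2)}}\ge\frac{1-s}2 .
\]
So the bound on $\frac12|\arg\chi_0(\mu)|$ is less than $\pi/4$, uniformly for $|\beta|\le q_0$. Thus $-1$ is not in the closure of the group $\chi_0^2(\Gamma)$, which is therefore finite of odd order $n$.

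Put $\chi=(\chi_0^2)^{(n+1)/2}$. This is a homomorphism of order $n$, and $\chi(\mu)=\pm\chi_0(\mu)$. Let $\theta(\mu)=t(\mu)$ when the sign is $+$, and $\theta(\mu)=t(\mu)u$ when it is $-$. The formula in (ii) then holds. Since
\[
\gamma(\mu)\delta_{\theta(\mu)}=(w^{-1}\mu w)\big(\iota_++\chi(\mu)^{-1}\iota_-\big)
\]
is multiplicative in $\mu$, both $\gamma$ and $\theta$ are homomorphisms.
\end{proof}

\section{Homomorphisms of small distortion}

\subsection{The basic homomorphisms $\psi_\Theta$ and $\psi_{\gamma,\theta,\chi}$}

Let $\iota=\rho m_K$ and $N$ be as in (A), and let $\Theta:F\to(\C^\times\times N)/\Omega_\rho$ be a continuous homomorphism. Writing $\Theta(x)=(\alpha_x,s_x)\Omega_\rho$, put
\[
\psi_\Theta(\delta_x)=\alpha_x\,\delta_{s_x}*\rho m_K,\qquad L_\Theta=\sup_{x\in F}\frac{|\alpha_x|}{\om_F(x)}\int_K\om_G(s_xk)\,dm_K(k).
\]
By \eqref{int}, this defines a bounded homomorphism $\psi_\Theta:L^1(\om_F)\to M(\om_G)$ exactly when $L_\Theta<\infty$. In that case $\psi_\Theta$ is NM and has norm $L_\Theta$. When $\om_G\equiv1$ on $K$, it is the product of three maps that appears in \cite[Theorem 4.11]{KSSY}.

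Next, let $\gamma:F\to\C^\times$, $\theta:F\to G$ and $\chi:F\to\T$ be continuous homomorphisms, with $\chi$ of finite odd order $n$. Let $u\in G$ satisfy $u^2=e$ and commute with $\theta(F)$, and put
\[
\psi_{\gamma,\theta,\chi}(\delta_x)=\gamma(x)\,\delta_{\theta(x)}*\big(\iota_++\chi(x)\iota_-\big).
\]
This defines a bounded homomorphism exactly when $\sup_x|\gamma(x)|\om_G(\theta(x))/\om_F(x)<\infty$. Maps of this kind occur in the abelian theory of \cite{KW}. If $u\ne e$, then $\|\iota_++z\iota_-\|^2=1+|\operatorname{Im}z|$ for $z\in\T$, so
\begin{equation}\label{model}
D(\psi_{\gamma,\theta,\chi})=1+\cos(\pi/2n)<2 .
\end{equation}

\begin{dfn}
Bounded homomorphisms $\vp,\psi:L^1(\om_F)\to M(\om_G)$ are {\em similar} if there is an invertible $w\in M(G)$ such that, for every compactly supported $\mu\in M(\om_F)$, the measures $\vp(\mu)$ and $\psi(\mu)$ are finite and
\[
\vp(\mu)=w*\psi(\mu)*w^{-1}.
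\]
If $\om_G\ge1$, this identity extends by continuity to all $\mu\in M(\om_F)$.
\end{dfn}

\subsection{The main theorem and its consequences}

\begin{thm}\label{main}
Let $\vp:L^1(\om_F)\to M(\om_G)$ be a nonzero bounded homomorphism.
\begin{itemize}
\item[(a)] The following are equivalent: $\vp$ is NM; $D(\vp)=1$; $\vp=\psi_\Theta$ for some $\Theta$ with $L_\Theta<\infty$.
\item[(b)] If $\|\vp(\delta_e)\|=1$ and $D(\vp)<1+\sqrt3/2$, then $\vp$ is similar to a bounded homomorphism $\psi_\Theta$.
\item[(c)] If $\vp(\delta_e)=\delta_e$ and $D(\vp)<2$, then $\vp$ is similar to a bounded homomorphism $\psi_{\gamma,\theta,\chi}$.
\end{itemize}
In (b) and (c), the similarity can be implemented by a measure $w$ with $\|w-\delta_e\|<1$.
\end{thm}

\begin{proof}
Put $\pi(x)=\vp(\delta_x)$ and suppose that $D(\vp)<\infty$. The function $x\mapsto\|\pi(x^{-1})\|$ is strictly positive and lower semicontinuous, so it is bounded below on compact sets. Hence $\|\pi(x)\|\le D(\vp)/\|\pi(x^{-1})\|$ is locally bounded. It follows that $\pi$ is weak$^*$-continuous as a map into $M(G)$. For compactly supported $\mu$, it also follows that \eqref{int} holds as a weak$^*$ integral in $M(G)$.

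(a) Each $\psi_\Theta$ is NM. If $\vp$ is NM, then $\|\pi(e)\|=1$ and so $D(\vp)=1$. Suppose that $D(\vp)=1$. Then $\pi(e)$ is a norm-one idempotent, and Lemma \ref{dom} gives $q\equiv0$ on $\Gamma_\vp$. Thus $\pi$ is a continuous homomorphism into $\Gamma_N$. By (A) and \eqref{int}, $\vp=\psi_\Theta$ with $L_\Theta=\|\vp\|$.

(b) and (c). Apply Theorem \ref{groups} to $\Gamma_\vp$, and put $\sigma(x)=w^{-1}*\pi(x)*w$. Then $\sigma$ is multiplicative and weak$^*$-continuous into $M(G)$, and $\|\sigma(x)\|_{\om_G}\le C\|\vp\|\om_F(x)$. So $\sigma$ integrates to a bounded homomorphism $\psi$. Convolution by $w$ and $w^{-1}$ commutes with weak$^*$ integrals, so $\vp$ is similar to $\psi$. In case (b), $\sigma$ maps into $\Gamma_N$, and $\psi=\psi_\Theta$ by (A).

In case (c), $\sigma(x)=\gamma(x)\delta_{\theta(x)}*(\iota_++\chi(x)\iota_-)$, and it remains to show that $\gamma$, $\theta$ and $\chi$ are continuous at $e$. Let $x\to e$. If $\phi\in C_{00}(G)$ satisfies $\phi(gu)=\phi(g)$, then
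\[
\gamma(x)\phi(\theta(x))=\langle\sigma(x),\phi\rangle\to\phi(e).
\]
Hence $\theta(x)$ eventually lies in any given neighbourhood of $\{e,u\}$, and $\gamma(x)\to1$. If $u=e$ we may take $\chi\equiv1$, and we are done. Otherwise choose $\phi$ with $\phi(gu)=-\phi(g)$ and $\phi=1$ near $e$. Then $\gamma(x)\chi(x)\phi(\theta(x))\to1$, and $\phi(\theta(x))=\pm1$ eventually. As $\chi$ takes finitely many values, none of them $-1$, we eventually have $\chi(x)=\phi(\theta(x))=1$. In particular $\theta(x)\to e$.
\end{proof}

\begin{ex}\label{sharp}
The following examples show the limits of the theorem. The first two go back to \cite{KW}.

1. Take $F=\Z_3$, $G=\{e,u\}$ of order two, $\gamma$ and $\theta$ trivial, and $\chi$ faithful. By \eqref{model}, the distortion is $1+\sqrt3/2$. The target algebra is commutative, so this homomorphism is not similar to an NM-homomorphism. The constant in (b) is thus optimal.

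2. Take $F=\Z_4$ and $G=\Z_2\times\Z_2$, with generators $u,v$. Sending a generator of $F$ to $\delta_v*(\iota_++i\iota_-)$ defines an algebra isomorphism of norm $\sqrt2$ and distortion $2$. It is not NM, the target is commutative, and $F$ has no nontrivial character of odd order. So the constant in (c) is optimal.

3. Similarity cannot be replaced by equality. Let $g\in G$ be noncentral and $w=\exp(s\delta_g)$ with $s>0$ small. Conjugation by $w$ is an automorphism of $L^1(G)$ that is not NM, and its distortion tends to $1$ as $s\to0$.

4. The condition $\|\vp(\delta_e)\|=1$ cannot be dropped from (b). The measure $\frac14(2\delta_0+(1+i)\delta_1+(1-i)\delta_3)$ on $\Z_4$ is an idempotent of norm $(1+\sqrt2)/2$; compare \cite{Sae}. With $F$ trivial, it gives a homomorphism of distortion $(3+2\sqrt2)/4<1+\sqrt3/2$ that is not similar to an NM-homomorphism.
\end{ex}

For trivial weights we obtain a stable form of Greenleaf's theorem.

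\begin{cor}
Let $\vp:L^1(F)\to M(G)$ be a homomorphism with $\|\vp(\delta_e)\|=1$ and $\|\vp\|<(1+\sqrt3)/2$. Then $\vp$ is similar to a contractive homomorphism.
\end{cor}

\begin{proof}
We have $D(\vp)\le\|\vp\|^2<1+\sqrt3/2$, so $\vp$ is similar to a bounded $\psi_\Theta$. The map $x\mapsto\|\psi_\Theta(\delta_x)\|$ is a bounded homomorphism into $(0,\infty)$, so it is identically $1$.
\end{proof}

The next corollary removes the normalization from \cite[Corollary 4.19]{KSSY}.

\begin{cor}\label{positive}
A nonzero bounded homomorphism $\vp:L^1(\om_F)\to M(\om_G)$ is positive if and only if there are a compact subgroup $K$ of $G$, with normalizer $N$, and continuous homomorphisms $\gamma:F\to(0,\infty)$ and $\theta:F\to N/K$ such that
\[
\vp(\delta_x)=\gamma(x)\,\delta_s*m_K\qquad\text{whenever }\theta(x)=sK.
\]
\end{cor}

\begin{proof}
If $\vp$ is positive, then $\vp(\delta_e)=m_K$ by Theorem \ref{idem}. Total masses of positive measures multiply under convolution, so $D(\vp)=1$. Theorem \ref{main}(a) applies with $\rho\equiv1$ and $\Omega_\rho=\{1\}\times K$, and positivity forces $\alpha_x>0$. The converse follows from \eqref{int}.
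\end{proof}

\subsection{The isomorphism theorem}

No hypothesis on the inverse map is made in the following theorem; compare \cite[Theorem 4.26]{KSSY}.

\begin{thm}\label{iso}
Suppose that $\om_G\ge1$. Let $\vp:L^1(\om_F)\to L^1(\om_G)$ be a bounded homomorphism that has dense range and is one-to-one on $C_{00}(F)$. If $D(\vp)<2$, then $\vp$ is similar to some $\psi_{\gamma,\theta,\chi}$ in which $\theta:F\to G$ is a topological group isomorphism.
\end{thm}

\begin{proof}
The measure $\vp(\delta_e)$ acts as the identity on a dense subspace of $L^1(\om_G)$, so it equals $\delta_e$. By Theorem \ref{main}(c), $\psi=w^{-1}*\vp(\cdot)*w$ has the form $\psi_{\gamma,\theta,\chi}$. Since $L^1(\om_G)$ is dense in the ideal $L^1(G)$ of $M(G)$, the map $\psi$ sends $L^1(\om_F)$ onto a dense subspace of $L^1(G)$. It is also one-to-one on finitely supported measures. Indeed, if such a measure $\mu$ has $\psi(\mu)=0$, then $\vp(f*\mu)=0$, and so $f*\mu=0$, for all $f\in C_{00}(F)$.

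For $x\in\ker\theta$, the measures $\psi(\delta_x)$ are linearly independent and lie in the span of $\iota_+$ and $\iota_-$. So $\ker\theta$ has at most two elements. If $x\in\ker\theta$, then $x^2=e$, and $\chi(x)=1$ because $\chi$ has odd order. Thus $\psi(\delta_x)=\gamma(x)\psi(\delta_e)$, and $x=e$. Hence $\theta$ is injective.

The subgroup $F_0=\ker\chi$ is open. Let $U\subseteq F_0$ be a compact neighbourhood of $e$. Then $\psi(1_U/\gamma)$ is the image under $\theta$ of Haar measure on $U$. This is a nonzero element of $L^1(G)$ carried by the compact set $\theta(U)$, so $\theta(U)$ has positive Haar measure. By the Steinhaus--Weil theorem, $\theta(UU^{-1})$ is a neighbourhood of $e$. Hence $\theta$ is an open map.

Let $H=\theta(F)$, an open subgroup of $G$. Every $\psi(f)$ is carried by $H\cup Hu$, so density gives $G=H\cup Hu$. Suppose that $u\notin H$. For $x\in F_0$, the measure $\psi(\delta_x)$ is carried by $\{\theta(x)\}$. For $x\notin F_0$, it is carried by $\{\theta(x),\theta(x)u\}$. None of these sets meets the nonempty open set $\theta(F_0)u$. Every $\psi(f)$ therefore vanishes there, contrary to density. So $u\in H$ and $H=G$.
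\end{proof}

\begin{cor}\label{KWconj}
Let $F$ and $G$ be locally compact groups, and let $\vp:L^1(F)\to L^1(G)$ be an algebra isomorphism with $\|\vp\|<\sqrt2$. Then $F$ and $G$ are topologically isomorphic. More precisely,
\[
\vp(\delta_x)=w*\gamma(x)\delta_{\theta(x)}*\big(\iota_++\chi(x)\iota_-\big)*w^{-1}\qquad(x\in F),
\]
where $w\in M(G)$ is invertible, $\theta:F\to G$ is a topological isomorphism, $\gamma,\chi:F\to\T$ are continuous homomorphisms, $\chi$ has finite odd order, and $u$ is a central element of $G$ with $u^2=e$.
\end{cor}

\begin{proof}
Since $D(\vp)\le\|\vp\|^2<2$, Theorem \ref{iso} applies. The homomorphism $\gamma$ is bounded, so it maps into $\T$.
\end{proof}

By Example \ref{sharp}.2, the constants in Theorem \ref{iso} and Corollary \ref{KWconj} cannot be increased.

\section{Homomorphisms $\C F\to\C G$}

Let $F$ and $G$ be discrete groups, and let $\vp:\C F\to\C G$ be an algebra homomorphism, not assumed bounded, with $\|\vp(e)\|_1=1$. Then $\om_F(x)=\|\vp(x)\|_1$ is a weight on $F$, and $\vp$ extends to a contractive homomorphism $\ell^1(\om_F)\to\ell^1(G)$. Theorem \ref{main} therefore applies to $\vp$, with the similarity implemented in $\ell^1(G)$. If $\vp$ is an isomorphism, then $\vp(e)=e$ and the extension has dense range. Theorem \ref{iso} then gives the following result, in which the constant is again optimal.

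\begin{cor}
If there is an algebra isomorphism $\vp:\C F\to\C G$ with
\[
\sup_{x\in F}\|\vp(x)\|_1\,\|\vp(x^{-1})\|_1<2,
\]
then $F$ and $G$ are isomorphic.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BGM} U. Bader, T. Gelander and N. Monod, A fixed point theorem for $L^1$ spaces, {\it Invent. Math.} 189 (2012), 143--148.

\bibitem{Bla} D. Blackwell, Idempotent Markoff chains, {\it Ann. of Math.} 43 (1942), 560--567.

\bibitem{Bur} R. B. Burckel, {\it Weakly almost periodic functions on semigroups}, Gordon and Breach, New York, 1970.

\bibitem{Coh} P. J. Cohen, On homomorphisms of group algebras, {\it Amer. J. Math.} 82 (1960), 213--226.

\bibitem{Gre} F. P. Greenleaf, Norm decreasing homomorphisms of group algebras, {\it Pacific J. Math.} 15 (1965), 1187--1219.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, {\it $M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, Berlin, 1993.

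\bibitem{KW} N. J. Kalton and G. V. Wood, Homomorphisms of group algebras with norm less than $\sqrt2$, {\it Pacific J. Math.} 62 (1976), 439--460.

\bibitem{KSSY} M. E. Kroeker, A. Stephens, R. Stokke and R. Yee, Norm-multiplicative homomorphisms of Beurling algebras, arXiv:2107.14690.

\bibitem{KR} Y. Kuznetsova and J. Roydor, Homomorphisms with small bound between Fourier algebras, arXiv:1706.00701.

\bibitem{Pym} J. S. Pym, Idempotent measures on semigroups, {\it Pacific J. Math.} 12 (1962), 685--698.

\bibitem{RN} C. Ryll-Nardzewski, On fixed points of semigroups of endomorphisms of linear spaces, {\it Proc. Fifth Berkeley Sympos. Math. Statist. and Probability}, Vol. II, Part 1, Univ. California Press, 1967, 55--61.

\bibitem{Sae} S. Saeki, On norms of idempotent measures, {\it Proc. Amer. Math. Soc.} 19 (1968), 600--602.

\bibitem{Sto1} R. Stokke, Homomorphisms of convolution algebras, {\it J. Funct. Anal.} 261 (2011), 3665--3695.

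\bibitem{Sto2} R. Stokke, On Beurling measure algebras, arXiv:2107.14694.

\bibitem{Wen} J. G. Wendel, Left centralizers and isomorphisms of group algebras, {\it Pacific J. Math.} 2 (1952), 251--261.

\bibitem{Wood1} G. V. Wood, Isomorphisms of group algebras, {\it Bull. London Math. Soc.} 15 (1983), 247--252.

\bibitem{Wood2} G. V. Wood, Small isomorphisms between group algebras, {\it Glasgow Math. J.} 33 (1991), 21--28.

\end{thebibliography}

\end{document}
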